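# Non-Abelian Thomas-Fermi Screening at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

The hard two-loop correction to the screening action of cold quark matter is calculated for any number of external gluons and any quark mass. It consists of a shift of the Fermi momentum and velocity in the Wess-Zumino-Witten functional of the one-loop theory, and a term bilinear in the current of that functional. The result is gauge invariant and independent of the gauge parameter. It is infrared finite for massless quarks. For massive quarks it contains one logarithm, whose cutoff dependence cancels against the soft gluon loop.

---

A degenerate quark gas screens gluon fields whose momenta are small compared with the chemical potential $\mu$. Alexanian and Nair [1] and Manuel [2] showed that, at one loop, this Thomas-Fermi screening is described by the hard thermal loop action [3] with a coefficient fixed by $\mu$. That action is an angular average of Chern-Simons eikonals, or equivalently of Wess-Zumino-Witten (WZW) functionals [4]. The authors of [1] also raised the question of how much higher orders change its coefficient.

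Much is now known about the two-point function at the next order. Its power corrections were found in [5], and the two-loop photon self-energy in [6,7]. The two-loop gluon self-energy was obtained at finite temperature and density in [8] and at zero temperature in [9]. Ekstedt treated general models by kinetic theory, and obtained higher-point functions at $\mu=0$ by making the transport equations covariant [10]. He later extended the matching to $\mu\neq0$ [11]. In these calculations the hard particles are massless, or their mass is treated as a small insertion. Moreover, gauge invariance alone does not determine the higher vertices from the self-energy, as an example below shows.

In this letter we evaluate the two-loop graphs at zero temperature with any number $N$ of gluon legs and with arbitrary quark mass $m<\mu$. The result is equation (21). The method is to attach a straight Wilson line to each propagator. The Wilson lines cancel in the two-loop graph, and what remains is located on the Fermi surface, where it can be summed for all $N$.

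Let us first define the quantity to be calculated. We work in Euclidean space with one flavor, since flavors simply add at this order. The generators $t^a$ have Casimir $C_F$ and index $T_F$, and $C_A$ is the adjoint Casimir. We put $A_\mu=gA^a_\mu t^a$ and $P_\mu=-i\partial_\mu+A_\mu$, with $D_\mu=\partial_\mu+i[A_\mu,\cdot\,]$ on adjoint quantities. The quark action is $\int q^\dagger L(P)q$, where

$$
L(p)=\alpha_\mu p_\mu+\beta m-\mu,\qquad
S_0(p)=L(p)^{-1}=\frac{\Lambda_p}{ip_0+E_p-\mu}+\frac{1-\Lambda_p}{ip_0-E_p-\mu}. \tag{1}
$$

Here $\alpha_\mu=(i,\vec\alpha)$, $E_p=\sqrt{\vec p^{\,2}+m^2}$ and $\Lambda_p=\frac12[1+(\vec\alpha\cdot\vec p+\beta m)/E_p]$. In the background field method [12], the terms of the effective action that depend on $\mu$ are, through two loops,

$$
\Gamma_1=-{\rm Tr}\log L(P),\qquad
\Gamma_2=\frac{g^2}{2}\int d^4x\,d^4y\;G^{ab}_{\mu\nu}(x,y)\,{\rm tr}\big[\alpha_\mu t^aS(x,y)\,\alpha_\nu t^bS(y,x)\big]. \tag{2}
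$$

$S=L(P)^{-1}$ and $G$ are the quark and gluon propagators in the field $A$. Thus (2) includes the graphs in which external legs are attached to the internal gluon.

Soft internal gluons require resummation and belong to the effective theory. We remove them by adding $\lambda^2$ to the gluon kinetic operator, which preserves background gauge invariance. We then replace $A(x)$ by $\epsilon A(\epsilon x)$, so that each leg carries a factor $\epsilon$ and a momentum $\epsilon k$. Apart from the volume factor, the screening action is the term of order $\epsilon^2$. We extract it at fixed $\lambda$, and afterwards drop terms that vanish as $\lambda/\mu\to0$.

The external frequencies are taken to be generic, meaning that no nonempty proper subset of them sums to zero. Other values, and real time, are reached by continuation. Ultraviolet divergences are regulated by heavy fields. These have no Fermi surface and affect only polynomial terms, which gauge invariance will fix. The field $A_\mu$ is not renormalized, and $m$ denotes the pole mass.

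We begin with a formula for products of propagators. Let $z(p)=ip_0+\xi(|\vec p|)$, where $\xi$ is real and smooth, with a simple zero at $p_F$ and slope $v$ there. Put $Q_\mu=\partial z/\partial p_\mu$ and $\delta_F=\delta(p_0)\delta(\xi)$. On the Fermi surface $Q=(i,v\vec n)$, with $\vec n$ a unit vector. From $\partial_{\bar z}(1/z)=\pi\delta_F$ we have, for any vector $s$,

$$
s\cdot\partial\,\frac1z=(Q\cdot s)\,\partial_\xi\frac1z-2\pi i\,s_0\,\delta_F . \tag{3}
$$

Let $s_1,\dots,s_r$, with $r\ge2$, have distinct frequencies $s_{j0}$. Then, as a distribution near the Fermi surface,

$$
\prod_{j=1}^r\frac1{z(p+\epsilon s_j)}=\epsilon^{2-r}\Big[2\pi i\,R_r\,\delta_F-\delta_{r2}\,\partial_\xi\frac1z+O(\epsilon)\Big],\qquad
R_r=-\sum_j s_{j0}\prod_{l\ne j}\frac1{Q\cdot(s_l-s_j)} . \tag{4}
$$

To prove this, put $z_j=z(p+\epsilon s_j)$ and use partial fractions,

$$
\prod_j\frac1{z_j}=\epsilon^{1-r}\sum_j\frac1{z_j}\prod_{l\ne j}\frac{\epsilon}{z_l-z_j}. \tag{5}
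$$

The imaginary part of $(z_l-z_j)/\epsilon$ is the nonzero constant $s_{l0}-s_{j0}$, so the products on the right are smooth in $p$ and $\epsilon$. We expand $1/z_j$ in $\epsilon$ by means of (3). For distinct numbers $u_j$,

$$
\sum_j\prod_{l\ne j}(u_l-u_j)^{-1}=0,\qquad \sum_ju_j\prod_{l\ne j}(u_l-u_j)^{-1}=-\delta_{r2}.
$$

The first identity removes the order $\epsilon^{1-r}$. The second gives the two terms in (4), up to a smooth function divided by $z$. This extra term is locally integrable. It must vanish, because away from the Fermi surface the left side tends to $z^{-r}$.

If $\xi$ depends smoothly on a parameter, the expansion may be differentiated with respect to it. Indeed, after shifting $p$ in each term of (5) and using $\xi$ as the radial variable, all dependence on $\epsilon$ and on the parameter resides in a smooth test function.

The functions $R_r$ are the vertices of the WZW functional. For each $\vec n$, let $M=1+O(A)$ solve $(Q\cdot P)M=0$, as in [4], and define the current

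$$
\phi(x,\vec n)=A_0-i\,\partial_0M\,M^{-1},\qquad Q\cdot D\,\phi=Q_\mu F_{\mu0}. \tag{6}
$$

The second equation shows that $\phi$ is gauge covariant. It is the Euclidean version of the field that describes the displaced distribution in the kinetic theory of [13]. With $s_j=k_j+\dots+k_N$ and $s_{N+1}=0$, and with momentum integrations understood,

$$
\phi=A_0+\sum_{N\ge1}(-1)^NR_{N+1}\;Q\cdot A(k_1)\cdots Q\cdot A(k_N). \tag{7}
$$

To see this, take the first $j-1$ legs from $M$ and the rest from $M^{-1}$. This gives $(-1)^N\prod_{l\neq j}[Q\cdot(s_l-s_j)]^{-1}$, and $-i\partial_0$ supplies the factor $s_{10}-s_{j0}$. The part with $s_{10}$ sums to zero.

Let $\langle\cdots\rangle$ denote the average over all unit vectors that appear, and define

$$
K_v[A]=\frac12\int{\rm tr}A_0^2+i\sum_{N\ge2}\frac{(-1)^N}{N}\int\big\langle R_N\,{\rm tr}\,[Q\cdot A(k_1)\cdots Q\cdot A(k_N)]\big\rangle , \tag{8}
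$$

where the momenta in each term sum to zero. Comparing with (7) and using $\langle Q\rangle=(i,\vec 0)$, we find

$$
\delta K_v=-i\int\big\langle{\rm tr}\,(Q\cdot\delta A)\,\phi\big\rangle . \tag{9}
$$

For $\delta A_\mu=D_\mu\theta$ this equals $i\int{\rm tr}\,\theta\langle Q_\mu\rangle F_{\mu0}=0$, so $K_v$ is gauge invariant.

We shall also need the dependence on $v$. By (8), $K_v[A]/v$ equals $K_1$ evaluated on the field with time stretched by the factor $v$. Hence $v\partial_v$ acts on it as the variation $\delta A_\mu=-x_0F_{0\mu}$, up to a gauge transformation. Equations (6) and (9) then give $-i\int x_0\langle{\rm tr}\,\phi\,Q\cdot D\phi\rangle$, and an integration by parts yields

$$
v\,\partial_vK_v=K_v-\frac12\int{\rm tr}\langle\phi^2\rangle . \tag{10}
$$

Consider now a one-loop determinant with a general kernel. For a smooth matrix function $B(p)$, let $\hat B$ be the operator with kernel $B(x-y)U(x,y)$, where $U$ is the straight Wilson line. In particular $\hat L=L(P)$. Suppose that $B$ is invertible except on the Fermi surface. Suppose also that near this surface it has a doubly degenerate eigenvalue $z/Z$, with smooth $Z\ne0$ and smooth projector $\Lambda$, the other eigenvalues being nonzero. We claim that the terms with two or more legs are

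$$
-{\rm Tr}\log\hat B=\nu\,K_v[A]+O(\epsilon^3),\qquad \nu=\frac{p_F^2}{\pi^2v}. \tag{11}
$$

The propagator is $Z\Lambda/z$ plus a smooth function, and all vertices are smooth. By (4), a term with $N$ legs and $r\ge2$ factors $1/z$ is of order $\epsilon^{N+2-r}$. For $r\le1$ it is of order $\epsilon^N$. For $N\ge3$, therefore, only $r=N$ contributes, and every vertex has a single leg.

This vertex is $A\cdot\partial B+O(\epsilon)$. On the Fermi surface $\Lambda\,\partial_\mu B\,\Lambda=Q_\mu\Lambda/Z$, so $Z$ cancels. Now ${\rm tr}\Lambda=2$, and for any smooth $h$,

$$
\int_p2\pi\delta_F\,h=\frac\nu2\langle h\rangle,\qquad \int_p\equiv\int\frac{d^4p}{(2\pi)^4}.
$$

Equation (4) thus gives $\nu$ times the $N$-th term of (8). For $N=2$ the same argument gives (11) up to a term $c_{\mu\nu}\int{\rm tr}A_\mu A_\nu$ with constant $c_{\mu\nu}$. Both sides are gauge invariant, so $c_{\mu\nu}=0$. This proves (11).

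For $B=L$ and $m=0$, equation (11) is the Euclidean form of the action of [1]. From here on $p_F=\sqrt{\mu^2-m^2}$, $v=p_F/\mu$ and $\nu=\mu p_F/\pi^2$ denote the free values.

We can now turn to $\Gamma_2$. With $G_0$ the free gluon propagator, write

$$
S(x,y)=S_0(x-y)\,U(x,y)+\delta S,\qquad G(x,y)=G_0(x-y)\,U_{\rm adj}(x,y)+\delta G . \tag{12}
$$

Let $w(X,p)$ be the covariant Wigner transform [14] of $\delta S$. This is the Fourier transform in $x-y$ of $U(X,x)\,\delta S(x,y)\,U(y,X)$, with $X=(x+y)/2$. When the line carries a proper subset of the external legs,

$$
w(X,p)=2\pi i\,\delta_F\,\Lambda_p\,\phi(X,\vec n)+O(\epsilon^2), \tag{13}
$$

where $\phi$ counts as order $\epsilon$.

To derive (13), note that by (4) the quark line with $N\geq1$ legs is of order $\epsilon$. Each leg taken from a Wilson line costs a further $\epsilon$. For $N\ge2$ all legs must therefore be on the quark line, and (4) reproduces the $N$-th term of (7). For $N=1$ the contribution is

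$$
-S_0(p+\epsilon k/2)\,\alpha\cdot A\,S_0(p-\epsilon k/2)-A\cdot\partial S_0(p),
$$

the last term coming from the Wilson lines. The terms with at most one factor $1/z$ cancel at leading order, since $\partial_\mu S_0=-S_0\alpha_\mu S_0$ away from the Fermi surface. By (3) and (4) the terms with $\partial_\xi(1/z)$ cancel as well. What remains is $2\pi i\,\delta_F\Lambda_p(A_0-R_2\,Q\cdot A)$, as required.

The gluon line is simpler. Since $G_0(q)$ is smooth, the Wigner transform of $\delta G$ is a series of local covariant operators. The first is $F_{\mu\nu}$, of order $\epsilon^2$. A term of (2) with $\delta G$ and at least one $\delta S$ is then $O(\epsilon^3)$. The term with $\delta G$ and no $\delta S$ is local and gauge invariant, so it starts with ${\rm tr}F^2$ at order $\epsilon^4$. We may thus drop $\delta G$.

The remaining Wilson lines all lie on one segment. They cancel by the identity $U^{ab}_{\rm adj}t^a=Ut^bU^{-1}$. Up to a constant and terms $O(\epsilon^3)$, we obtain

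$$
\Gamma_2=-{\rm Tr}\,\hat\Sigma S+\frac{g^2}{2}\int d^4X\int_p\int_{p'}G_{0\mu\nu}(p-p')\,{\rm tr}\big[\alpha_\mu t^aw(X,p)\,\alpha_\nu t^aw(X,p')\big], \tag{14}
$$

$$
\Sigma(p)=-g^2C_F\int_qG_{0\mu\nu}(p-q)\,\alpha_\mu S_0(q)\,\alpha_\nu . \tag{15}
$$

The first term of (14) is the derivative at $t=0$ of $-{\rm Tr}\log(\hat L+t\hat\Sigma)$. This also defines the double pole that occurs when all legs are on one quark line. It is a derivative at fixed $\mu$, as appropriate to the zero-temperature limit of the grand canonical ensemble.

In the Feynman gauge $G_{0\mu\nu}=\delta_{\mu\nu}/(q^2+\lambda^2)$, and the $q_0$-integration gives

$$
\Sigma(p)=\Sigma_{\rm vac}+g^2C_F\int_{|\vec q|<p_F}\frac{d^3q}{(2\pi)^3}\,\frac{\alpha_\mu\Lambda_q\alpha_\mu}{|\vec p-\vec q|^2+\lambda^2-(ip_0+E_q-\mu)^2}, \tag{16}
$$

where $\Sigma_{\rm vac}$ is the vacuum self-energy at energy $\mu-ip_0$. For $\lambda>0$ both terms are analytic near the Fermi surface and hermitian for real $ip_0$. Rotations and parity preserve the double degeneracy. Hence (11) applies to $L+t\Sigma$ for small $t$, and we need only the shift of the quark energy.

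On the mass shell $\Sigma_{\rm vac}$ is cancelled by the mass counterterm. Put $\Delta=|\vec p-\vec q|^2-(E_p-E_q)^2$. Then ${\rm tr}[\alpha_\mu\Lambda_p\alpha_\mu\Lambda_q]=(\Delta-2m^2)/E_pE_q$, and the shift is

$$
\delta E(p)=\tfrac12{\rm tr}\,\Lambda_p\Sigma=\frac{g^2C_F}{2E_p}\int_{|\vec q|<p_F}\frac{d^3q}{(2\pi)^3E_q}\,\frac{\Delta-2m^2}{\Delta+\lambda^2}. \tag{17}
$$

With $|\vec p|=m\sinh\eta$, $p_F=m\sinh\chi$ and $\kappa=g^2/8\pi^2$, this becomes

$$
\begin{aligned}
\delta E&=\frac{\kappa C_F}{E_p}\Big[\mu p_F-m^2\chi-\Big(m^2+\frac{\lambda^2}{2}\Big)\frac{j(\eta)}{\sinh\eta}\Big],\\
j(\eta)&=\int_{-\chi}^{\chi}d\eta'\,\sinh\eta'\,\ln\Big[4m^2\sinh^2\frac{\eta+\eta'}2+\lambda^2\Big].
\end{aligned} \tag{18}
$$

We differentiate $j$ before letting $\lambda\to0$. Integration by parts gives

$$
j(\chi)=2\chi\sinh\chi,\qquad j'(\chi)=2\chi\cosh\chi+(2-\ell)\sinh\chi,\qquad \ell=\ln\frac{4p_F^2}{\lambda^2}.
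$$

Solving $E_p+\delta E=\mu$ and evaluating the slope there, we find

$$
\frac{\delta p_F}{p_F}=-\kappa C_F\,\sigma,\qquad
\frac{\delta v}{v}=-\kappa C_F\big[\sigma-\rho(\ell-2)\big],\qquad
\sigma=\frac{\mu p_F-3m^2\chi}{p_F^2},\quad \rho=\frac{m^2}{\mu p_F}. \tag{19}
$$

For $m=0$, equation (17) gives $\delta E=\kappa C_F\mu^2/|\vec p|$ directly, so (19) holds with $\sigma=1$ and $\rho=0$. By (10) and (11), the first term of (14) equals

$$
2\nu\,\frac{\delta p_F}{p_F}\,K_v-\frac\nu2\,\frac{\delta v}{v}\int{\rm tr}\langle\phi^2\rangle .
$$

In the second term of (14) each $w$ carries at least one leg, so (13) applies to both. Let $\phi'=\phi(x,\vec n')$. Using $t^a\phi\,t^a=(C_F-\frac12C_A)\phi$ and $\Delta=2p_F^2(1-\vec n\cdot\vec n')$, this term is

$$
-\kappa\,\nu\,v\,\Big(C_F-\frac{C_A}{2}\Big)\int\Big\langle\frac{\Delta-2m^2}{\Delta+\lambda^2}\;{\rm tr}\,\phi\,\phi'\Big\rangle . \tag{20}
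$$

The limit of small $\lambda$ follows from $\langle(\Delta+\lambda^2)^{-1}\rangle\to\ell/4p_F^2$ and ${\rm tr}\,\phi\phi'=\frac12{\rm tr}[\phi^2+\phi'^2-(\phi-\phi')^2]$. The last piece is integrable at $\vec n=\vec n'$, since $\phi$ is smooth in $\vec n$. Adding the two terms to $\Gamma_1$, we arrive at the screening action through two loops,

$$
\boxed{\begin{aligned}
\Gamma={}&\nu\,(1-2\kappa C_F\sigma)\,K_v[A]
+\kappa\nu\Big[C_F\Big(\frac\sigma2+\rho\Big)-\frac{C_A}{4}\rho\,\ell\Big]\int d^4x\;{\rm tr}\langle\phi^2\rangle\\
&-\kappa\nu\Big(C_F-\frac{C_A}{2}\Big)\int d^4x\;{\rm tr}\Big[v\,\langle\phi\rangle^2+\frac\rho2\Big\langle\frac{(\phi-\phi')^2}{1-\vec n\cdot\vec n'}\Big\rangle\Big].
\end{aligned}} \tag{21}
$$

All vertices follow by inserting (7) and (8). For a color-singlet background, such as a photon field, the same derivation gives (21) with $C_A=0$.

The result does not depend on the gauge parameter. In another covariant background gauge $G_0$ acquires a term $q_\mu q_\nu h(q^2)$ with $h$ smooth, and the argument for $\delta G$ is unchanged. Now $\alpha\cdot(p-q)=L(p)-L(q)$. This vanishes between projectors on the Fermi surface, so (20) is unaffected. The change in $\Sigma$ is

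$$
-g^2C_F\int_q h\,\big[L(p)S_0(q)L(p)-L(p)\big].
$$

It alters only $Z$, which does not appear in (11). The same is true of the quark field counterterm.

For massless quarks the cutoff disappears, and (21) becomes

$$
\Gamma=\frac{\mu^2}{\pi^2}\Big\{(1-2\kappa C_F)K_1+\kappa\int d^4x\;{\rm tr}\Big[\frac{C_F}{2}\langle\phi^2\rangle-\Big(C_F-\frac{C_A}{2}\Big)\langle\phi\rangle^2\Big]\Big\}. \tag{22}
$$

By (9), $\nu\langle\phi\rangle$ is the one-loop color density. Together with (10), this expresses every two-loop vertex through one-loop vertices. For example, let $\Pi_{\mu\nu}$ and $\Gamma_{\mu\nu\tau}$ be the two- and three-gluon vertices of $(\mu^2/\pi^2)K_v$, and let $m_0^2=g^2T_F\mu^2/\pi^2$. The correction to the three-gluon vertex is

$$
\begin{aligned}
\delta\Gamma_{\mu\nu\tau}={}&-\kappa C_F(1+\partial_v)\Gamma_{\mu\nu\tau}\\
&-\frac{\kappa(2C_F-C_A)}{m_0^2}\big[\Pi_{\mu0}(k_1)\Gamma_{0\nu\tau}+\Pi_{\nu0}(k_2)\Gamma_{\mu0\tau}+\Pi_{\tau0}(k_3)\Gamma_{\mu\nu0}\big],
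\end{aligned} \tag{23}
$$

evaluated at $v=1$. The Ward identities would not have sufficed to establish this. The functional $\int{\rm tr}\big\langle[\phi,\langle\phi\rangle]\,(Q\cdot D)^{-1}\phi\big\rangle$ is gauge invariant, has the same dimension as $K_v$, and has no quadratic part. The calculation shows that no such term is generated.

There are three checks on (21). First, put $Y=(k_0/|\vec k|)\arctan(|\vec k|/k_0)$. The quadratic part of (22) gives the transverse and longitudinal corrections

$$
\delta\Pi_T=-\kappa m_0^2\,C_F\,Y,\qquad
\delta\Pi_L=-\kappa m_0^2\Big[C_F+(2C_F-C_A)\Big(1+\frac{k_0^2}{\vec k^2}\Big)(1-Y)^2\Big]. \tag{24}
$$

For $C_F=T_F=1$ and $C_A=0$ these agree with the two-loop photon self-energy obtained in dimensional regularization in [7].

Second, in the static limit of the two-point function $\phi=A_0$. The hard contribution to the squared Thomas-Fermi mass is then

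$$
m_{TF}^2=g^2T_F\,\nu\,\Big[1-\kappa C_F(\sigma+2v-2\rho)+\kappa C_A\Big(v-\frac{\rho\,\ell}{2}\Big)\Big]. \tag{25}
$$

For $C_A=0$, the factor $\nu[\cdots]$ equals the $\mu$-derivative of the density per color, $(p_F+\delta p_F)^3/3\pi^2$. The compressibility sum rule thus holds for every $m$.

Third, the logarithm can be obtained for all $N$ from the soft theory alone. In the gauge $Q\cdot A=0$, chosen separately for each $\vec n$, we have $\phi=A_0$. By (6) and (9), the part of $\nu K_v[A+a]$ quadratic in $a$ is

$$
\frac\nu2\int{\rm tr}\Big\langle a_0^2+i\,Q\cdot a\,\frac{\partial_0}{Q\cdot\partial}\,Q\cdot a\Big\rangle .
$$

We contract $a$ with the difference of the Feynman gauge propagators for cutoffs $\lambda_1$ and $\lambda_2$. The $a_0^2$ term is local and gives nothing at order $\epsilon^2$. In the other term, the part of $G$ linear in $F_{\mu\nu}$ drops out against $Q_\mu Q_\nu$. This leaves

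$$
\frac i2\,\nu g^2T_F\,Q^2\,\Big\langle{\rm Tr}_{\rm adj}\,\frac{p_0}{Q\cdot p}\Big[\frac1{P^2+\lambda_1^2}-\frac1{P^2+\lambda_2^2}\Big]\Big\rangle,\qquad Q^2=-\frac{m^2}{\mu^2}.
$$

We expand the bracket to second order in $A$ and integrate by parts in $p$. Equation (3) with $z=Q\cdot p$ gives $(A\cdot\partial_p)^2(p_0/z)=-2\pi i\,\phi^2\delta_F$. Since $T_F\,{\rm tr}_{\rm adj}\phi^2=C_A\,{\rm tr}\,\phi^2$, the result is

$$
-\frac14\,\kappa\nu\,C_A\,\rho\,\ln\frac{\lambda_2^2}{\lambda_1^2}\int{\rm tr}\langle\phi^2\rangle . \tag{26}
$$

This is exactly the value of (21) at $\lambda_1$ minus its value at $\lambda_2$. The dependence on $\lambda$ therefore cancels between the hard and soft contributions.

We return to the question of the coefficient raised in [1], where a gap equation for a single mass parameter was proposed. The two-loop term is not a multiple of the one-loop action. For massless quarks in $SU(3)$, equation (24) multiplies the static $\Pi_L$ by $1-\alpha_s/2\pi$, but multiplies the self-energy at $\vec k=0$ by $1-2\alpha_s/\pi$. No single coefficient reproduces both. A self-consistent scheme accurate to this order must also allow for the shift of $v$ and for the bilinear term (20).

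Equation (21) is the complete hard two-loop term. For $k\sim g\mu$, the one-loop power corrections and the loop of resummed soft gluons are of the same order in $g$. They must be added to it in computing a physical screening length or plasma frequency, and we have not calculated them here beyond (26). Pairing has also been ignored.

The structure of (19) and (20) is that of Landau's Fermi liquid theory. The kernel in (20) is the exchange interaction of Baym and Chin [15]. Fermi liquid terms in effective theories of dense quark matter are discussed in [16], and their Abelian nonlinear bosonization in [17]. For massless quarks, the form (22) is what one would expect on making the known self-energy covariant, as in the kinetic approach of [10,11]. What is added here is its derivation from the graphs for every $N$, and the full dependence on the quark mass, which to our knowledge is new even for the two-point function.
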